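# A short proof of the threshold theorem for the Pollicott–Ruelle resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov proved that the resolvent of an Anosov flow, lifted to a vector bundle, continues meromorphically on anisotropic Sobolev spaces to an explicit half-plane. We give a short proof with the same hypotheses, spaces and half-plane. It uses one square root of a strictly positive symbol and one elementary estimate on covectors. It needs no propagation of singularities, radial estimates, sharp Gårding inequality or microlocal partition of unity.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a smooth vector field, with flow $\varphi^t$, on a compact manifold $M$ without boundary. Let $\mathbf X$ be a lift of $X$ to a smooth complex vector bundle $\mathcal E$, meaning that $\mathbf X(fu)=(Xf)u+f\mathbf Xu$. Fix a Riemannian metric and a smooth positive density on $M$, and a Hermitian metric on $\mathcal E$. All function spaces consist of sections of $\mathcal E$.

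The group $U_t=e^{-t\mathbf X}$ acts on $C^\infty$ and $\mathcal D'$. It is given by $(U_tu)(\varphi^t x)=\mathscr T^t(x)u(x)$, where $\mathscr T^t(x):\mathcal E_x\to\mathcal E_{\varphi^tx}$ is the parallel transport of $\mathbf X$. The Pollicott–Ruelle resolvent is
$$
R(\lambda)u=\int_0^\infty e^{-\lambda t}U_tu\,dt,\qquad u\in C^\infty,\quad \operatorname{Re}\lambda\gg1 .
$$
For $\xi\in T_x^*M$ put
$$
p(\xi)=\xi(X(x)),\qquad \Phi_t\xi=d\varphi^t(x)^{-\top}\xi,\qquad J_t(x)=|\det d\varphi^t(x)|^{1/2}\,\|\mathscr T^t(x)\| .
$$

**The space.** Let $\mathfrak m\in C^\infty(T^*M\setminus0;\mathbb R)$ be positively homogeneous of degree $0$, with
$$
\mathfrak m\circ\Phi_t\le\mathfrak m\qquad\text{for all }t\ge0. \tag{1}
$$
Let $g\in C^\infty(T^*M;\mathbb R)$ equal $\mathfrak m(\xi)\log|\xi|$ for $|\xi|\ge1$. Let $F$ be a formally self-adjoint pseudodifferential operator on $\mathcal E$ whose symbol is $g\cdot\mathrm{Id}$ modulo $\bigcap_{\varepsilon>0}S^{-1+\varepsilon}_{1,0}$. Define
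$$
H^{\mathfrak m}=e^{-F}L^2,\qquad \|u\|_{\mathfrak m}=\|e^Fu\|_{L^2},\qquad D=\{u\in H^{\mathfrak m}:\mathbf Xu\in H^{\mathfrak m}\}.
$$
The space $D$ is complete in the graph norm, since $\mathbf X$ is continuous on $\mathcal D'$.

These are the spaces of [Dy, §4.1]. The definition there contains a semiclassical parameter $h$. For fixed $h$ this replaces $|\xi|$ by $h|\xi|$, which only rescales the metric.

**The threshold.** Suppose that the flow is Anosov, with $TM=\mathbb RX\oplus E_u\oplus E_s$. Let $E_u^*$ and $E_s^*$ be the annihilators of $\mathbb RX\oplus E_u$ and $\mathbb RX\oplus E_s$. They give a continuous $\Phi_t$-invariant splitting $\{p=0\}=E_u^*\oplus E_s^*$. By the Anosov property,
$$
\kappa_u(t,x)=\big\|(\Phi_t|_{E_u^*(x)})^{-1}\big\|,\qquad \kappa_s(t,x)=\big\|\Phi_t|_{E_s^*(x)}\big\|
$$
tend to $0$ as $t\to\infty$, uniformly in $x$. Given $m_u\le0\le m_s$, let $r_u,r_s$ be the smallest numbers such that, for every $\varepsilon>0$,
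$$
J_t\,\kappa_u^{-m_u}\le C_\varepsilon e^{(r_u+\varepsilon)t},\qquad J_t\,\kappa_s^{m_s}\le C_\varepsilon e^{(r_s+\varepsilon)t}\qquad(x\in M,\ t\ge0). \tag{2}
$$

**Theorem A** (Dyatlov [Dy, Theorem 2]). *Let the flow be Anosov. Assume (1), and assume that for some $m_u\le0\le m_s$ we have $m_u\le\mathfrak m\le m_s$, with $\mathfrak m=m_u$ near $E_u^*\setminus0$ and $\mathfrak m=m_s$ near $E_s^*\setminus 0$. Then in the half-plane*
$$
\operatorname{Re}\lambda>\max(r_u,r_s)
$$
*the operator $\mathbf X+\lambda:D\to H^{\mathfrak m}$ is Fredholm of index $0$. Its inverse is a meromorphic continuation of $R(\lambda)$ to this half-plane, as a family of operators $H^{\mathfrak m}\to H^{\mathfrak m}$ with poles of finite rank.*

### 1.2. Previous work

Meromorphic continuation for Anosov flows is due to Butterley–Liverani [BL]. Microlocal proofs were given by Faure–Sjöstrand [FS] and Dyatlov–Zworski [DZ1]. Adam–Baladi [AB] obtained an explicit threshold in the scalar case, on spaces defined by Littlewood–Paley decompositions. Guedes Bonthonneau–Lefeuvre [GL] obtained one for source estimates on bundles in Hölder–Zygmund spaces. The only proof I know of Theorem A in full is that of [Dy], which uses radial estimates.

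The shortest earlier route to continuation that I know is the parametrix of Guedes Bonthonneau–Guillarmou–Hilgert–Weich [GGHW], built from time integrals of the propagator. It requires a specially constructed escape function with a uniform rate of decrease, and it treats the elliptic region separately. It gives a half-plane $\operatorname{Re}\lambda>C-cN$ on spaces of order $N\mathfrak m$, with $c$ depending on the escape function. See also [Le, Theorem 9.1.6] for a statement of this type.

### 1.3. What is new

The new point is that **only orbit segments in $\{p=0\}$ along which $\mathfrak m$ is exactly constant need to be estimated.** For $T>0$, their initial points form the compact subset
$$
\Sigma_T=\{\zeta\in S^*M:\ p(\zeta)=0,\ \ \mathfrak m(\Phi_T\zeta)=\mathfrak m(\zeta)\}
$$
of the unit cosphere bundle. The following criterion, which I have not found in the literature, assumes no hyperbolicity.

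**Theorem B.** *Let $X$ be any smooth vector field and let $\mathfrak m$ satisfy (1). Suppose that for some $T>0$ and $\gamma\in\mathbb R$,*
$$
J_T(x)\,|\Phi_T\zeta|^{\mathfrak m(\zeta)}<e^{\gamma T}\qquad\text{for all }x\in M,\ \zeta\in\Sigma_T\cap T_x^*M. \tag{3}
$$
*Then the conclusions of Theorem A hold in the half-plane $\operatorname{Re}\lambda>\gamma$.*

For an Anosov flow and large $T$, the function $\mathfrak m$ takes only the values $m_u$ and $m_s$ on $\Sigma_T$. These two cases give the two quantities in (2).

The proof occupies Sections 3 and 4. It replaces the components of [Dy] as follows.

| In [Dy] | Here |
|---|---|
| Elliptic estimate, propagation of singularities, two radial estimates, and their gluing | The single inequality (7) |
| Sharp Gårding inequality on bundles | The square root of a strictly positive symbol |
| Commutator computation and construction of matrix multipliers | A change of variables in $\int\lvert U_tu\rvert^2$ |
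| Small parameter, absorbing operator, adjoint estimate, density of $C^\infty$ in $D$ | Rellich's theorem and stability of the index |

Compared with the parametrix method, we need no strictly decreasing escape function, no separate treatment of the elliptic region and no parametrix. We also obtain the explicit threshold for every admissible $\mathfrak m$.

Several ingredients are borrowed. Faure–Roy–Sjöstrand [FRS] estimated the transfer operator of an Anosov map through a symbol of order zero, using the gain from a drop in the order. Related descriptions of essential spectra by symbol cocycles, for constant orders, appear in [Sv]. Integrating the propagator in time is used in [BL, GGHW]. The square root argument is Hörmander's.

## 2. Standard tools

**Symbol calculus.** Let $\mu$ be a smooth real function on $T^*M\setminus0$, homogeneous of degree $0$. Let $S^\mu$ consist of the smooth $\operatorname{End}\mathcal E$-valued symbols that satisfy, in local coordinates and frames,
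$$
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,|\xi|^{\mu(x,\xi)+|\alpha|/4-3|\beta|/4}\qquad(|\xi|\ge1).
$$
Fix a quantization with $\operatorname{Op}(1)=I$, and let $\Psi^\mu$ be $\operatorname{Op}(S^\mu)$ plus the smoothing operators. We say that $A\in\Psi^\mu$ *has symbol* $a\in S^\mu$ if $A-\operatorname{Op}(a)\in\Psi^{\mu-1/4}$. We use three rules.

* **(P1)** If $a\in S^\mu$ and $b\in S^\nu$, then $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\in\Psi^{\mu+\nu-1/2}$ and $\operatorname{Op}(a)^*-\operatorname{Op}(a^*)\in\Psi^{\mu-1/2}$.
* **(P2)** (Change of coordinates and frame.) If $A\in\Psi^\mu$ has scalar symbol $a$, then $U_{-t}AU_t\in\Psi^{\mu\circ\Phi_t}$ has symbol $a\circ\Phi_t$.
* **(P3)** For constants $k,\ell$, operators in $\Psi^k$ are bounded $H^\ell\to H^{\ell-k}$.

The bounds are uniform over bounded families of operators and over bounded $t$.

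These are the rules of Hörmander's calculus of type $(3/4,1/4)$, applied entrywise in local frames; see [Sh, Chapter I], and [FRS, Appendix A] for variable orders. The variable-order rules follow from the constant-order expansions. Indeed, $S^{\min\mu}\subset S^\mu\subset S^{\max\mu}$, each term of an expansion obeys the variable-order bound, and the remainders have arbitrarily negative order.

Put $w=e^g$, so that $w=|\xi|^{\mathfrak m}$ for $|\xi|\ge1$. Each derivative of $w^\theta$ costs at most an extra logarithm, so $w^\theta\in S^{\theta\mathfrak m}$ for $\theta\in\mathbb R$. We need only one fact about $F$.

* **(P4)** The operators $W=e^F$ and $W^{-1}=e^{-F}$ lie in $\Psi^{\mathfrak m}$ and $\Psi^{-\mathfrak m}$, with symbols $w$ and $w^{-1}$.

This is a version of [Zw, Theorem 8.6], which [Dy] also uses to define the space. It involves no dynamics. For completeness, it is proved in the appendix. It implies that $C^\infty$ embeds continuously and densely in $H^{\mathfrak m}$.

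**Fredholm theory.** Call a bounded operator $P$ between Banach spaces *semi-Fredholm* if it has finite-dimensional kernel and closed range.

* **(F1)** $P$ is semi-Fredholm if every bounded sequence $u_n$ for which $Pu_n$ converges has a convergent subsequence [Hö, Proposition 19.1.3].
* **(F2)** The index, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant on the set of semi-Fredholm operators [Hö, Theorem 19.1.5].
* **(F3)** If a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$ is invertible at one point, its inverse is meromorphic with poles of finite rank [DZ2, Theorem C.8].

## 3. Proof of Theorem B

### Step 1. The propagator on $H^{\mathfrak m}$

Substituting $y=\varphi^tx$ in $\int|U_tu(y)|^2\,dy$ shows that $U_t^*U_t$ is multiplication by
$$
G_t=|\det d\varphi^t|\,(\mathscr T^t)^*\mathscr T^t,\qquad 0\le G_t\le J_t^2 .
$$
Thus $U_t^*=G_tU_{-t}$. For $u\in C^\infty$ and $v=Wu$ we get
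$$
\|U_tu\|_{\mathfrak m}^2=\langle Q_tv,v\rangle_{L^2},\qquad Q_t=(W^{-1})^*\,G_t\,(U_{-t}W^*WU_t)\,W^{-1}. \tag{4}
$$
Let $t\ge0$. By (P2) and (1), we have $U_{-t}W^*WU_t\in\Psi^{2\mathfrak m\circ\Phi_t}\subset\Psi^{2\mathfrak m}$. Hence $Q_t\in\Psi^0$, uniformly for bounded $t$, with symbol
$$
q_t=\Big(\frac{w\circ\Phi_t}{w}\Big)^2G_t . \tag{5}
$$
By (P3) and the density of $C^\infty$, the operators $U_t$, $t\ge0$, form a strongly continuous semigroup on $H^{\mathfrak m}$, and (4) holds for all $u\in H^{\mathfrak m}$. In particular, $\|U_t\|_{H^{\mathfrak m}\to H^{\mathfrak m}}\le Ce^{\omega t}$ for some $\omega$.

For every distribution $u$ and every $S>0$, the fundamental theorem of calculus gives
$$
u-e^{-\lambda S}U_Su=\int_0^Se^{-\lambda t}U_t(\mathbf X+\lambda)u\,dt=(\mathbf X+\lambda)\int_0^Se^{-\lambda t}U_tu\,dt. \tag{6}
$$
If $\operatorname{Re}\lambda>\omega$, the integral defining $R(\lambda)u$ converges in $H^{\mathfrak m}$ for all $u\in H^{\mathfrak m}$. Letting $S\to\infty$ in (6) shows that $R(\lambda)$ is then the two-sided inverse of $\mathbf X+\lambda:D\to H^{\mathfrak m}$.

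### Step 2. The main inequality

Define the weak norm $|u|_*=\|Wu\|_{H^{-1/8}}$. We claim that
$$
\|U_Tu\|_{\mathfrak m}\le e^{\gamma T}\|u\|_{\mathfrak m}+C\big(|u|_*+|\mathbf Xu|_*\big)\qquad\text{for all }u\in D. \tag{7}
$$

On $S^*M$ consider the continuous functions
$$
\Delta(\zeta)=\mathfrak m(\zeta)-\mathfrak m(\Phi_T\zeta)\ge0,\qquad b(\zeta)=J_T(x)\,|\Phi_T\zeta|^{\mathfrak m(\Phi_T\zeta)} .
$$
By (5), for all sufficiently large $\tau$ and all $\zeta\in S^*M$,
$$
q_T(\tau\zeta)\le\tau^{-2\Delta(\zeta)}\,b(\zeta)^2 \tag{8}
$$
as Hermitian matrices. For $L\ge1$ define on $S^*M$
$$
\psi_L=e^{2\gamma T}+Lp^2-L^{-2\Delta}b^2 .
$$
These functions are continuous and nondecreasing in $L$. At each $\zeta$ they are eventually positive:

* If $p(\zeta)\ne0$, the second term tends to $+\infty$ and the third stays bounded.
* If $\Delta(\zeta)>0$, the third term tends to $0$.
* Otherwise $\zeta\in\Sigma_T$, and positivity is hypothesis (3).

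The increasing open sets $\{\psi_L>0\}$ therefore cover the compact space $S^*M$. So we can fix $L$ with $c:=\min\psi_L>0$.

Take $\Lambda\in\Psi^{-1}$ whose symbol equals $|\xi|^{-1}$ for $|\xi|\ge1$. Put $N=\Lambda W\mathbf XW^{-1}\in\Psi^0$; its symbol is $ip/|\xi|$ for $|\xi|\ge1$. Consider the self-adjoint operator
$$
A=e^{2\gamma T}+LN^*N-Q_T\in\Psi^0 .
$$
By (8), its symbol $a$ satisfies, for all sufficiently large $\tau\ge L$,
$$
a(\tau\zeta)=e^{2\gamma T}+Lp(\zeta)^2-q_T(\tau\zeta)\ \ge\ \psi_L(\zeta)\ \ge\ c .
$$
The square root is a smooth function on positive definite matrices. By the chain rule, there is a symbol in $S^0$ equal to $\sqrt a$ for large $|\xi|$. Let $B$ be its quantization. Then $A-B^*B\in\Psi^{-1/4}$ by (P1), and (P3) gives
$$
\langle Av,v\rangle_{L^2}\ge-C\|v\|_{H^{-1/8}}^2\qquad(v\in L^2).
$$
For $v=Wu$ this reads, by (4),
$$
\|U_Tu\|_{\mathfrak m}^2\le e^{2\gamma T}\|u\|_{\mathfrak m}^2+L\|\Lambda W\mathbf Xu\|_{L^2}^2+C|u|_*^2 .
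$$
Since $\|\Lambda W\mathbf Xu\|_{L^2}\le C|\mathbf Xu|_*$ by (P3), this proves (7).

### Step 3. The Fredholm property

Let $\operatorname{Re}\lambda>\gamma$, $u\in D$ and $f=(\mathbf X+\lambda)u$. Constants may now depend on $\lambda$. We have $|\mathbf Xu|_*\le C(\|f\|_{\mathfrak m}+|u|_*)$. So (6) with $S=T$, followed by (7), gives
$$
\begin{aligned}
\|u\|_{\mathfrak m}&\le e^{-T\operatorname{Re}\lambda}\|U_Tu\|_{\mathfrak m}+C\|f\|_{\mathfrak m}\\
&\le e^{(\gamma-\operatorname{Re}\lambda)T}\|u\|_{\mathfrak m}+C\big(\|f\|_{\mathfrak m}+|u|_*\big).
\end{aligned}
$$
The coefficient $e^{(\gamma-\operatorname{Re}\lambda)T}$ is less than $1$. Absorbing that term and using $\mathbf Xu=f-\lambda u$, we obtain
$$
\|u\|_D\le C\big(\|(\mathbf X+\lambda)u\|_{\mathfrak m}+|u|_*\big). \tag{9}
$$

By Rellich's theorem, a bounded sequence in $D$ has a subsequence that is Cauchy for $|\cdot|_*$. If its image under $\mathbf X+\lambda$ converges, then (9) makes this subsequence Cauchy in $D$. By (F1), $\mathbf X+\lambda:D\to H^{\mathfrak m}$ is semi-Fredholm throughout the half-plane $\operatorname{Re}\lambda>\gamma$.

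By Step 1 it is invertible for large $\operatorname{Re}\lambda$, with inverse $R(\lambda)$. By (F2) its index is $0$ in the whole half-plane, so it is Fredholm there. By (F3) its inverse $H^{\mathfrak m}\to D\subset H^{\mathfrak m}$ is meromorphic with poles of finite rank. ∎

## 4. Proof of Theorem A

By Theorem B, it suffices to verify (3) for each $\gamma>r:=\max(r_u,r_s)$ and some $T$.

There is a constant $K\ge1$ such that every nonzero $\xi=\xi_u+\xi_s\in E_u^*\oplus E_s^*$ satisfies $|\xi_u|,|\xi_s|\le K|\xi|$ and
$$
\mathfrak m(\xi)\ne m_s\ \Longrightarrow\ |\xi|\le K|\xi_u|,\qquad\qquad \mathfrak m(\xi)\ne m_u\ \Longrightarrow\ |\xi|\le K|\xi_s| .
$$
Indeed, the splitting is continuous. The closure of $\{\mathfrak m\ne m_s\}$ in $S^*M\cap\{p=0\}$ is compact and disjoint from $E_s^*$, so $|\xi_u|$ has a positive lower bound on it. The other implication is symmetric.

Let $\zeta\in\Sigma_T$ lie over $x$, and put $\eta=\Phi_T\zeta$. Write $m=\mathfrak m(\zeta)=\mathfrak m(\eta)$, and evaluate $\kappa_u,\kappa_s$ at $(T,x)$. Since $\eta_u=\Phi_T\zeta_u$ and $\eta_s=\Phi_T\zeta_s$,
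$$
m\ne m_s\ \Longrightarrow\ 1\le K|\zeta_u|\le K\kappa_u|\eta_u|\le K^2\kappa_u|\eta|, \tag{10}
$$
$$
m\ne m_u\ \Longrightarrow\ |\eta|\le K|\eta_s|\le K\kappa_s|\zeta_s|\le K^2\kappa_s . \tag{11}
$$
Take $T$ so large that $K^4\kappa_u\kappa_s<1$ on $M$. The conclusions of (10) and (11) are then incompatible, so $m\in\{m_u,m_s\}$.

* If $m=m_u$, then $|\eta|^m\le(K^2\kappa_u)^{-m_u}$. This is trivial when $m_u=0$. When $m_u<0$ we have $m\ne m_s$, and it follows from (10).
* If $m=m_s$, then $|\eta|^m\le(K^2\kappa_s)^{m_s}$. This is trivial when $m_s=0$. When $m_s>0$ we have $m\ne m_u$, and it follows from (11).

In both cases (2) yields
$$
J_T(x)\,|\Phi_T\zeta|^{\mathfrak m(\zeta)}\le K^{2(m_s-m_u)}C_\varepsilon\,e^{(r+\varepsilon)T}.
$$
Fix $0<\varepsilon<\gamma-r$. For large $T$ the right side is less than $e^{\gamma T}$, which is (3). ∎

## Appendix. Proof of (P4)

We construct the solution operator $e^{\theta F}$ of $\partial_\theta u=Fu$ by the usual transport equations, for $\theta$ in an arbitrary interval $[-\theta_0,\theta_0]$. Since $g\in S^{1/4}$ and $F-\operatorname{Op}(g)\in\Psi^{-1/4}$, rule (P1) gives
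$$
F\operatorname{Op}(a)-\operatorname{Op}(ga)\in\Psi^{\mu-1/4}\qquad(a\in S^\mu). \tag{12}
$$

Start with $B_\theta=\operatorname{Op}(w^\theta)$. By (12), the error $(\partial_\theta-F)B_\theta$ lies in $\Psi^{\theta\mathfrak m-1/4}$. Suppose the error lies in $\Psi^{\theta\mathfrak m-k/4}$ and has symbol $z_\theta$. Add to $B_\theta$ the quantization of
$$
a_\theta=-\int_0^\theta w^{\theta-\sigma}z_\sigma\,d\sigma\in S^{\theta\mathfrak m-k/4}.
$$
Since $(\partial_\theta-g)a_\theta=-z_\theta$, the new error lies in $\Psi^{\theta\mathfrak m-(k+1)/4}$ by (12). All these symbols are smooth in $\theta$, and their $\theta$-derivatives cost only logarithmic factors. Asymptotic summation gives $B_\theta\in\Psi^{\theta\mathfrak m}$ with symbol $w^\theta$, such that $B_0=I$ and $Z_\theta=(\partial_\theta-F)B_\theta$ is a smooth family of smoothing operators.

The Volterra equation
$$
Y_\theta+Z_\theta+\int_0^\theta Z_{\theta-\sigma}Y_\sigma\,d\sigma=0
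$$
is solved by iteration. The series converges in $\mathcal L(H^{-n},H^n)$ for every $n$, so $Y_\theta$ is a continuous family of smoothing operators. Then
$$
E_\theta=B_\theta+\int_0^\theta B_{\theta-\sigma}Y_\sigma\,d\sigma
$$
differs from $B_\theta$ by a smoothing operator and satisfies $\partial_\theta E_\theta=FE_\theta$ and $E_0=I$.

Solutions of $\partial_\theta u=Fu$ are determined by their initial data. Indeed, $F=F^*$ implies that $\langle u(\sigma),E_{\theta-\sigma}v\rangle$ is independent of $\sigma$ for every $v\in C^\infty$. Hence $E_\theta$ is the group $e^{\theta F}$. Taking $\theta=\pm1$ gives (P4). ∎
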